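\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vmu}{\boldsymbol{\mu}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vtheta}{\boldsymbol{\theta}}
\newcommand{\rmq}{\mathrm{q}}
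\newcommand{\rB}{\mathrm{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Rado's criterion below the square-root barrier]{Rado's criterion for diagonal systems below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapman showed that Rado's columns condition characterises partition regularity for $n$ diagonal equations of degree $k$, under a hypothesis that requires more than $k^{2}n$ variables. We prove the same criterion under a new hypothesis. It follows from Chapman's when $k$ is large, but in every degree it admits systems with only $kn+O_{k}(\sqrt{n})$ variables. This is asymptotically half of the square-root barrier of the circle method, and matches the number of variables at which solutions are first expected. We also determine which of these systems are density regular.
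\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Call a solution $\vx\in\N^{s}$ of a system of equations \emph{non-trivial} if its coordinates are distinct. The system is \emph{non-trivially partition regular} if every finite colouring of $\N$ leaves some non-trivial solution monochromatic. The linear theory rests on the following notion.

\begin{definition}[Columns condition]
A matrix with columns $\vc_{1},\ldots,\vc_{s}$ obeys the \emph{columns condition} if $\{1,\ldots,s\}$ has a partition into non-empty sets $J_{1},\ldots,J_{l}$ such that each sum $\sum_{j\in J_{i}}\vc_{j}$ lies in the rational span of the columns indexed by $J_{1}\cup\cdots\cup J_{i-1}$. For $i=1$ this means that the sum is zero.
\end{definition}

Rado \cite{rado} proved that $\vM\vx=\mathbf{0}$ has a monochromatic solution in every finite colouring exactly when $\vM$ obeys this condition. Our subject is the system
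\begin{equation}\label{eqnSys}
\vM\vx^{\otimes k}=\mathbf{0},\qquad \vx^{\otimes k}:=(x_{1}^{k},\ldots,x_{s}^{k}),
\end{equation}
where $k\ge2$ and $\vM$ is an $n\times s$ integer matrix of rank $n$. The columns condition remains necessary \cite{lefmann}, as one sees by giving $x$ the colour of $x^{k}$. Chow, Lindqvist, and Prendiville \cite{clp} showed that it is sufficient for one equation in at least $(1+o(1))k\log k$ variables, and Chapman then treated systems.

For a matrix $\vA$ with $g$ rows and $1\le d\le g$, let $\rmq(d;\vA)$ be the least number of non-zero columns of $\vH\vA$, taken over all rational $d\times g$ matrices $\vH$ of rank $d$.

\begin{theorem}[{\cite[Theorem 1.2]{chapman}}]\label{thmChapman}
Suppose that
\begin{enumerate}
\item[\upshape(I)] $\rmq(d;\vM)\ge dk^{2}+1$ for all $1\le d\le n$.
\end{enumerate}
Then \eqref{eqnSys} is non-trivially partition regular if and only if $\vM$ obeys the columns condition.
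\end{theorem}

Two thresholds lie below $k^{2}n$. The circle method predicts about $P^{s-kn}$ solutions up to $P$, so in general one expects solutions only for $s>kn$. In its usual form the method needs $s>2kn$, even if Weyl sums exhibit square-root cancellation. This is the \emph{square-root barrier}. Our purpose is to prove Rado's criterion under a hypothesis which passes this barrier, and asymptotically reaches the first threshold, in every degree.

Fix an integer $t=t(k)\ge2$ and a real number $\eta=\eta(k)>0$ such that, for every $\eps>0$,
\begin{equation}\label{eqnSmooth}
\#\{x_{1}^{k}+\cdots+x_{t}^{k}=y_{1}^{k}+\cdots+y_{t}^{k}\}\ll_{k,\eps}P^{2t-k+\eps},
\end{equation}
where the variables are positive integers up to $P$ with no prime factor above $P^{\eta}$. By Hua's lemma one can take $t(2)=2$ and $t(3)=4$. Wooley's method \cite{wooley} permits $t(k)=(\frac12+o(1))k\log k$; see \cite{clp,ry}. Let $C_{k}$ be the constant defined in \eqref{eqnCk}, which depends only on $k$.

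\begin{definition}[Ample matrix]
An integer matrix $\vA$ with $g$ rows is \emph{ample} if either
\begin{enumerate}[(a)]
\item $\rmq(1;\vA)\ge(k-1)g+C_{k}$, or
\item $\rmq(d;\vA)\ge td+2$ for all $1\le d\le g$.
\end{enumerate}
\end{definition}

A matrix with $g$ rows is \emph{highly non-singular} if any $g$ of its columns are independent. Such a matrix satisfies (a) once it has $kg+C_{k}$ columns. We can now state our main result.

\begin{theorem}[Partition regularity]\label{thmMain}
Let $k\ge2$. Suppose that the rows of $\vM$ are divided into \emph{batches} $\vM_{1},\ldots,\vM_{r}$, and that each batch has two disjoint sets of columns, its \emph{blocks}, each of which cuts out an ample submatrix of that batch. Suppose also that
\begin{enumerate}
\item[\upshape(II)] for each $i$, the batches can be listed, starting with $\vM_{i}$, so that every later batch has a block none of whose variables occurs in a preceding batch.
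\end{enumerate}
Then \eqref{eqnSys} is non-trivially partition regular if and only if $\vM$ obeys the columns condition.
\end{theorem}

From now on (II) refers to the whole hypothesis of this theorem. One may perform row operations before checking it, and it survives the addition of arbitrary columns. The blocks need bear no relation to the sets $J_{i}$. If every block satisfies (a), then the proof allows $C_{k}\ll k^{2}\log k$.

\begin{corollary}[Banded systems]\label{corBand}
Let $g,h,r\in\N$ and $m\ge kg+C_{k}$. Let $\vA_{i,j}$ be $g\times m$ integer matrices, with every $\vA_{i,0}$ and $\vA_{i,h}$ highly non-singular. Then the system
\[
\sum_{j=0}^{h}\vA_{i,j}\,\vx_{i+j}^{\otimes k}=\mathbf{0}\qquad(1\le i\le r)
\]
in $\vx_{1},\ldots,\vx_{r+h}\in\N^{m}$ is non-trivially partition regular if and only if its matrix obeys the columns condition.
\end{corollary}
\begin{proof}
The blocks of the $i$th batch are $\vx_{i}$ and $\vx_{i+h}$. Use the list $i,i+1,\ldots,r,i-1,\ldots,1$.
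\end{proof}

Here $n=rg$ and $s=(r+h)m$. Taking $r=g$, $m=kg+C_{k}$ and $h$ fixed gives
\[
s=kn+O_{k,h}(\sqrt{n}).
\]
Even for quadrics, (I) requires $4n+1$ variables, whereas these systems have $(2+o(1))n$. Condition (II) also holds for the bordered systems $\vA_{i}\vx_{i}^{\otimes k}=\vA_{i}'\vy^{\otimes k}$ $(1\le i\le r)$ with $\vA_{i},\vA_{i}'$ ample. The case of one batch gives the following.

\begin{corollary}\label{corOne}
The conclusion of Theorem \ref{thmMain} holds if $\rmq(d;\vM)\ge(2t+4)d$ for all $d$, or if $\vM$ is highly non-singular and $s\ge2kn+2C_{k}$.
\end{corollary}
\begin{proof}
In the first case the columns contain $2t+4$ disjoint bases (see \S\ref{subsecLin}), and we put half of them in each block. In the second case, put $kn+C_{k}$ columns in each block.
\end{proof}

In particular, (I) implies (II) for large $k$. Ideally one would replace (I) by $\rmq(d;\vM)>dk$ for all matrices. We do not prove this. It would include the solubility of $x_{1}^{k}+\cdots+x_{k}^{k}=y^{k}$ for every $k$, which is open. We pass the square-root barrier only when there is more than one batch, and we claim nothing new for a single equation.

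The closest earlier work on the number of variables concerns solubility rather than colourings. Br\"udern and Wooley reached the barrier for highly non-singular cubic systems \cite{bwCubic}, and passed it for pairs of cubics with a block structure \cite{bwEleven}. Certain systems of quadrics below the barrier are treated in \cite{bms}. For large $k$, Rome and Yamagishi \cite{ry} need about $k\log k$ variables per equation. Davidson \cite{davidson}, building on the linear bound in Waring's problem of Chow and Dietmann \cite{cd}, needs about $6.873k$. We have not tried to use these last two works to lower $t$.

\subsection{Density regularity}

A system is \emph{non-trivially density regular} if every subset of $\N$ of positive upper density contains a non-trivial solution. Chapman \cite[Theorem 1.4]{chapman} characterised this property under (I), with a lower bound for the number of solutions. We obtain the qualitative statement under (II).

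\begin{theorem}[Density regularity]\label{thmDens}
If $\vM$ satisfies {\upshape(II)}, then \eqref{eqnSys} is non-trivially density regular if and only if the columns of $\vM$ sum to zero.
\end{theorem}

\subsection{Structure of the paper}

Standard estimates are collected in \S\ref{secNot}. In \S\ref{secPrimes} we show that adding the $k$th power of a random product of primes flattens any distribution. The proof combines the $p$-adic iteration of Davenport and Vaughan, which also underlies \cite{cd}, with the idea of Gallagher's larger sieve \cite{gallagher}. Related $\ell^{p}$-improving estimates appear in the recent preprint \cite{improving}; we do not use them.

In \S\ref{secAmple} we deduce that the values of an ample block are spread over a set of positive density. The induction by deletion and contraction is in the spirit of Samorodnitsky's comparison of noise with erasures \cite{sam}. We then solve the batches in turn, discarding exceptional values, an idea related to \cite{bwEleven}. This replaces the generalised von Neumann theorem of \cite{chapman}, and requires no upper bound for the total number of solutions.

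In \S\S\ref{secCol}--\ref{secReg} we prove Theorems \ref{thmMain} and \ref{thmDens}. The induction on colours comes from \cite{clp}, and the $W$-trick originates with Green \cite{greenW}. The combination of arithmetic regularity with syndetic Bohr sets is due to Chapman \cite{chapman}.

\section{Notation and preliminaries}\label{secNot}

\subsection{Asymptotic notation}

Write $[N]=\{1,\ldots,N\}$, $\T=\mathbb{R}/\Z$ and $e(\alpha)=e^{2\pi i\alpha}$. The distance to the nearest integer is $\|\alpha\|$, and on $\T^{m}$ we sum this over the coordinates. Throughout, $N$ is large and $P=N^{1/k}$.

Implied constants may depend on $k$, $\eps$ and the matrices. In \S\S\ref{secPrimes}--\ref{secAmple} they may also depend on a parameter $K$, but not on the particular measures, nor on the parameter $w$. The same applies to terms $o(1)$, which refer to $N\to\infty$.

\subsection{Linear algebra}\label{subsecLin}

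Let $\vA$ have $g$ rows and a non-zero column $\vc$. Deleting this column gives $\vA-\vc$. Put $\vA/\vc=\vH(\vA-\vc)$, where the rows of the integer matrix $\vH$ form a basis of $\vc^{\perp}$. From the definition,
\begin{equation}\label{eqnMinor}
\rmq(d;\vA-\vc)\ge\rmq(d;\vA)-1,\qquad\rmq(d;\vA/\vc)\ge\rmq(d;\vA).
\end{equation}
If $\vA$ has rank $g$, as ample matrices do, then $\rmq(d;\vA)$ is strictly increasing in $d$. If $\rmq(d;\vA)\ge ud$ for all $d$, where $u\in\N$, then the columns contain $u$ disjoint bases of $\Q^{g}$, by a theorem of Edmonds \cite{edmonds}.

\subsection{Fourier analysis}

For a measure or function $\mu$ on $\Z$, put $\hat\mu(\alpha)=\sum_{y}\mu(y)e(\alpha y)$. When $N$ is prime we write $\F=\Z/N\Z$, and identify the frequency $\xi\in\F$ with $\xi/N$. A measure on $\F^{g}$ is identified with its density with respect to the uniform probability measure, which also defines the norms $\|\cdot\|_{p}$ on $\F^{g}$. Thus a probability measure has $\|\mu\|_{1}=1$, and $\|\mu\|_{2}^{2}=\sum_{\vxi}|\hat\mu(\vxi)|^{2}$.

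The \emph{height} of $\alpha\in\T$ is
\[
h_{N}(\alpha)=\min_{q\in\N}\max\{q,N\|q\alpha\|\}\ll N^{1/2}.
\]
Multiplying $\alpha$ by an integer $a\ge1$, or $N$ by a real number $a\ge1$, changes the height by a factor of at most $a$. At most $3H^{2}$ elements of $\F$ have height at most $H$.

We use three standard estimates. First,
\begin{equation}\label{eqnWeyl}
Z^{-1}\sum_{x\le Z}e(\alpha x^{k})\ll Z^{\eps}\bigl(h_{Z^{k}}(\alpha)^{-1/k}+Z^{-1/k^{2}}\bigr).
\end{equation}
For heights up to $Z$ this follows from \cite[Theorems 4.1 and 4.2]{vaughan}. For larger heights it follows from Weyl's inequality when $k=2$, and from \cite[Theorem 5]{bourgain} when $k\ge3$. Second, Vinogradov's mean value theorem \cite{bdg} gives
\begin{equation}\label{eqnVMV}
\int_{\T}\Bigl|\sum_{x\le Z}e(\alpha x^{k})\Bigr|^{2k^{2}}d\alpha\ll Z^{2k^{2}-k+\eps}.
\end{equation}
Third, let $n_{1},n_{2}$ be independent random integers of size $O(U)$, taking no value with probability above $A/U$. Then
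\begin{equation}\label{eqnBilin}
\E\,e(\theta n_{1}n_{2})\ll A\,h_{U^{2}}(\theta)^{-1/2}\log(2U).
\end{equation}
Indeed, write $H=h_{U^{2}}(\theta)$. Dirichlet's theorem gives a reduced fraction $a/q$ with $H\le q\le2U^{2}/H$ and $|\theta-a/q|\le q^{-2}$. The usual bilinear estimate bounds the left side by $O(A(1/q+1/U+q/U^{2})^{1/2}\log(2U))$.

We also need a version of a lemma of Br\"udern \cite{brudern}.

\begin{lemma}\label{lemPrune}
If $f\ge0$ is a function on $\F$ and $1\le H\le N^{1/2}$, then
\[
\sum_{h_{N}(\xi)\le H}|\hat f(\xi)|^{2}\le N^{o(1)}\bigl(H\|f\|_{1}^{2}+H^{2}N^{-1}\|f\|_{2}^{2}\bigr).
\]
\end{lemma}
\begin{proof}
Let $\kappa_{q}$ be the uniform probability measure on $\{qj:0\le j\le N/(10H)\}$. Each $\xi$ in the sum has $|\hat\kappa_{q}(\xi)|\ge1/2$ for some $q\le H$. So the sum is at most
\[
4\sum_{q\le H}\|f*\kappa_{q}\|_{2}^{2}\ll\frac HN\sum_{q\le H}\ \sum_{|j|\le N/(10H)}\E_{y\in\F}f(y)f(y+qj).
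\]
The terms with $j=0$ give the second term of the bound. The others give the first, since each residue equals $qj$ for at most $N^{o(1)}$ of them.
\end{proof}

\section{Products of primes}\label{secPrimes}

Fix an even integer $L\ge2k^{4}$ with $L>1/\eta$. The second inequality is needed only for blocks of type (b). Put $\tau=(25k^{4}L)^{-1}$ and
\begin{equation}\label{eqnCk}
C_{k}=\lceil2k^{2}\log(2k^{2}/\tau)\rceil+5.
\end{equation}
For $w\ge k$, let $V=k\prod_{p\le w}p$ and $W=V^{k}/k$.

\begin{definition}[Prime product]
Let $T_{1},\ldots,T_{L}$ be large real numbers with minimum $T$. Suppose that $T_{i}\le T^{1+1/\log\log\log T}$ and $W\le\log T$. Let $\mathcal{P}_{i}$ be the set of primes $p\equiv1\pmod W$ in $(T_{i},2T_{i}]$. Choose $p_{i}\in\mathcal{P}_{i}$ uniformly and independently, and set
\[
X=p_{1}\cdots p_{L},\qquad Y=\frac{X^{k}-1}{kW}.
\]
We call $X$ a \emph{prime product} with parameter $w$ and \emph{length} $\lceil\prod_{i}(2T_{i})^{k}/(kW)\rceil$.
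\end{definition}

Thus $Y$ is a positive integer not exceeding the length. The Siegel--Walfisz theorem gives $|\mathcal{P}_{i}|\gg T_{i}/(\log T)^{2}$. If the length is comparable to $N$, then $T^{L}=P^{1+o(1)}$ and $X\le P^{1+o(1)}$, and $X$ takes each value with probability at most $P^{-1+o(1)}$.

\subsection{Fourier decay}

\begin{lemma}\label{lemDecay}
Let $X$ be a prime product of length $N$, and let $\nu$ be the law of $Y$.
\begin{enumerate}[\upshape(i)]
\item For all $\alpha\in\T$ we have $\hat\nu(\alpha)\ll h_{N}(\alpha)^{-1/2+\eps}+P^{-\tau}$.
\item If $N$ is large in terms of $w$, then there is a probability measure $\upsilon$ on $[N]$ with $\upsilon(y)\ll1/N$ and $\|\hat\nu-\hat\upsilon\|_{\infty}\ll w^{-1/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $X=X_{1}X_{2}$, where each factor contains $L/2$ of the primes. Let $Q_{i}$ be the product of the corresponding $T_{j}^{k}$, so that $X_{i}^{k}\asymp Q_{i}$. Put $\theta=\alpha/(kW)$ and $H=h_{Q_{1}Q_{2}}(\theta)$. Then $|\hat\nu(\alpha)|=|\E\,e(\theta X_{1}^{k}X_{2}^{k})|$, and $H$ agrees with $h_{N}(\alpha)$ up to a factor $(\log N)^{O(1)}$.

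Suppose that $H>T^{1/3}$. Let $n_{i}$ be an alternating sum of $2k^{2}$ independent copies of $X_{i}^{k}$. Two applications of H\"older's inequality give $|\hat\nu(\alpha)|^{4k^{4}}\le\E\,e(\theta n_{1}n_{2})$. By \eqref{eqnVMV}, we may use \eqref{eqnBilin} with $U=N^{1/2+o(1)}$ and $A=N^{o(1)}$. Hence $|\hat\nu(\alpha)|\le N^{o(1)}H^{-1/(8k^{4})}\ll P^{-\tau}$.

Suppose next that $2\le H\le T^{1/3}$. Write $\theta=a/q+\beta$ with $(a,q)=1$ and $\max\{q,qQ_{1}Q_{2}|\beta|\}=H$. Put $U=H^{2}$, and define integers $n_{i}$ by
\[
n_{i}\equiv X_{i}^{k}\pmod q,\qquad0\le n_{i}-UX_{i}^{k}/Q_{i}<q.
\]
With $\theta'=a/q+\beta Q_{1}Q_{2}/U^{2}$ we have $\theta X^{k}\equiv\theta'n_{1}n_{2}+O(1/H)\pmod1$. Also $h_{U^{2}}(\theta')=H$, since a fraction $a'/q'$ giving a smaller height would satisfy $0<|aq'-a'q|\le2H^{2}/U^{2}<1$. Given $n_{i}$ and all but one of the primes in $X_{i}$, the remaining prime $p_{j}$ lies in $O(q^{\eps})$ classes modulo $q$ and in an interval of length $O(T_{j}q/U)$. So \eqref{eqnBilin} applies with $A\ll q^{\eps}(\log N)^{2}$, and gives $\hat\nu(\alpha)\ll H^{-1/2+\eps}(\log N)^{3}$.

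As $\eps$ is arbitrary, this proves (i) unless $h_{N}(\alpha)\le(\log N)^{B}$, for some large $B=B(k,\eps)$. For that range, let $u_{i}$ be independent, with density proportional to $1/\log u$ on $(T_{i},2T_{i}]$. Put $Y_{0}=(u_{1}\cdots u_{L})^{k}/(kW)$, and let $\upsilon$ be the law of $\lceil Y_{0}\rceil$. Given $u_{2},\ldots,u_{L}$, the density of $Y_{0}$ is supported on a subinterval of $(0,N]$, where it is monotone and $O(1/N)$. Therefore
\[
\E\,e(\beta Y_{0})\ll(1+N|\beta|)^{-1},\qquad\hat\upsilon(\alpha)\ll(1+N\|\alpha\|)^{-1}.
\]
If $(a,q)=1$ and $\max\{q,qN|\beta|\}\le(\log N)^{B}$, then the Siegel--Walfisz theorem gives
\begin{equation}\label{eqnSW}
\hat\nu(a/q+\beta)=S(a,q)\,\E\,e(\beta Y_{0})+O((\log N)^{-B}).
\end{equation}
Here $S(a,q)$ is the mean of $e(a(x^{k}-1)/(kWq))$ over the units $x$ modulo $Wq$ with $x\equiv1\pmod W$.

The polynomial $((1+Wz)^{k}-1)/(kW)$ is congruent to $z$ modulo each prime $p\le w$, coefficient by coefficient. It therefore permutes the residues modulo any power of $p$. By the Chinese remainder theorem, $S(a,q)=0$ if $q$ has such a prime factor. Otherwise $S(a,q)\ll q^{-1/2+\eps}$ by \cite[Lemma 8.5]{hua}. This proves (i).

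For (ii), if $\|\alpha\|\le w/N$, then \eqref{eqnSW} with $q=1$ gives $\hat\nu(\alpha)=\hat\upsilon(\alpha)+o(1)$. Otherwise $\hat\upsilon(\alpha)\ll1/w$. In that case either $h_{N}(\alpha)>w$ and (i) applies, or \eqref{eqnSW} applies with $1<q\le w$ and $S(a,q)=0$.
\end{proof}

\begin{definition}[Regular measure]
A probability measure $\mu$ on $\Z\cap[-KN,KN]$ is \emph{$K$-regular at scale $N$} if one of the following holds:
\begin{itemize}
\item $\mu(y)\le K/N$ for all $y$;
\item $\mu\le K\nu$, where $\nu$ is the law of $aY+b$ for some integers $b$ and $1\le a\le K$, and some prime product of length between $N/K$ and $KN$.
\end{itemize}
For prime $N$, a \emph{model measure} on $\F$ is either the uniform probability measure or the reduction of such a $\nu$.
\end{definition}

Until \S\ref{subsecControl}, we fix $K$ and take $N$ prime. The reduction of a regular measure is then at most $O(1)$ times a model measure. Every model measure $\nu$ satisfies the bound of Lemma \ref{lemDecay}(i) on $\F$. Applying Lemma \ref{lemPrune} to the dyadic ranges of height up to $P^{2\tau}$, we find that
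\begin{equation}\label{eqnFullGain}
\|f*\nu\|_{2}^{2}\le N^{o(1)}\bigl(\|f\|_{1}^{2}+P^{-2\tau}\|f\|_{2}^{2}\bigr)\qquad(f\ge0).
\end{equation}

\subsection{Flattening}

The estimate \eqref{eqnFullGain} saves only a small power of $P$. The next two lemmas obtain the full saving $P$ when $f$ is sufficiently concentrated.

\begin{lemma}[Few collisions]\label{lemCollide}
Let $0\le l\le L$ and $\eps>0$. There exists $\zeta>0$ such that the following holds for large $N$. Consider a prime product of length between $N/K$ and $KN$, and a non-empty set $Z\subseteq\Z\cap[0,N]$. After discarding a proportion at most $T^{-\zeta}$ of $Z\times\mathcal{P}_{1}\times\cdots\times\mathcal{P}_{l}$, every fibre of the map $(z,p_{1},\ldots,p_{l})\mapsto z+(p_{1}\cdots p_{l})^{k}$ has size at most
\[
T^{k+\eps}\bigl(1+(|Z|T^{-l})^{1/(k-1)}\bigr).
\]
\end{lemma}
\begin{proof}
We induct on $l$. The case $l\le k$ is trivial, so let $l>k$ and write $x=p_{1}\cdots p_{l}$. Expectations refer to a uniformly random tuple.

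By the divisor bound, a non-zero integer has at most $T^{o(1)}$ representations as $x^{k}-x'^{k}$. Hence the fibre through a random tuple has expected size at most $T^{o(1)}(1+|Z|T^{-l})$. If $|Z|\le T^{l+k}$, then Markov's inequality finishes the proof.

Now suppose that $|Z|>T^{l+k}$, and put $n_{p}(y)=|Z\cap(y+p^{k}\Z)|$. For each $p=p_{l}$ and $0\le a<p^{k}$, apply the induction hypothesis, with $\eps/2$, to the set $\{z':a+p^{k}z'\in Z\}$. After making all the resulting discards, the fibre over $y$ has size at most
\begin{equation}\label{eqnFibre}
T^{k+\eps/2}\bigl(|\mathcal{P}_{l}|+T^{(1-l)/(k-1)}\Sigma(y)\bigr),\qquad\Sigma(y):=\sum_{p\in\mathcal{P}_{l}}n_{p}(y)^{1/(k-1)}.
\end{equation}
We claim that
\begin{equation}\label{eqnSigma}
\E\,\Sigma(z+x^{k})\le T^{o(1)}(|Z|/T)^{1/(k-1)}.
\end{equation}

If $p=p_{i}$ for some $i$, then $n_{p}(z+x^{k})=n_{p_{i}}(z)$. A non-zero difference of elements of $Z$ has $O(1)$ prime factors above $T$. Thus $\E\,n_{p_{i}}(z)\ll1+|Z|/|\mathcal{P}_{i}|$, and these terms are acceptable by Jensen's inequality.

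For the other terms, fix $p$, $z$, and primes $p_{k+1},\ldots,p_{l}$ different from $p$. Prescribing a unit value for $x^{k}$ modulo $p^{k}$ confines $p_{1}\cdots p_{k}$ to at most $k$ classes modulo $p^{k}$, and so to $T^{o(1)}$ values. Therefore
\[
\E\bigl[n_{p}(z+x^{k})1_{p\nmid x}\bigr]\le|Z|T^{-k+o(1)}.
\]
By Jensen's inequality, these terms contribute at most $T^{1+o(1)}(|Z|T^{-k})^{1/(k-1)}$. This proves \eqref{eqnSigma}.

Finally, discard the tuples with $\Sigma(z+x^{k})>T^{\eps/4}(|Z|/T)^{1/(k-1)}$. Their proportion is at most $T^{-\eps/5}$. The result follows from \eqref{eqnFibre}, because $|\mathcal{P}_{l}|\le T^{1+o(1)}$ and $T\le(|Z|T^{-l})^{1/(k-1)}$.
\end{proof}

A \emph{splitting} of a function is a representation as a sum of two non-negative functions. Put $\vartheta=2/(2k-1)$. It will be essential that $\vartheta>1/k$.

\begin{lemma}[Flattening]\label{lemFlat}
For each $\eps>0$ there exists $\zeta>0$ such that the following holds for large $N$. If $\nu$ is a model measure and $f:\F\to[0,1]$, then $f*\nu$ has a splitting $f'+f''$ with
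\[
\|f'\|_{\infty}\le P^{\eps}\bigl(P^{-1}+\|f\|_{1}^{\vartheta}\bigr),\qquad\|f''\|_{1}\le P^{-\zeta}\|f\|_{1}.
\]
\end{lemma}
\begin{proof}
This is clear if $\nu$ is uniform. Otherwise, after an affine change of variable in $\F$, we may assume that $\nu$ is the law of $X^{k}$. Writing $f=\int_{0}^{1}1_{f>u}\,du$ and using Jensen's inequality, we may also assume that $f=1_{Z}$. Put $\delta=\|f\|_{1}=P^{-\gamma}$.

Suppose that $1/k\le\gamma\le k-1$. Lift $Z$ to $[0,N)$ and apply Lemma \ref{lemCollide} with $l=L$, taking $f''$ to be the contribution of the discarded tuples. Each residue lifts to at most $N^{o(1)}$ integers $z+x^{k}$. Hence
\[
\|f'\|_{\infty}\le P^{\eps+k/L-\gamma/(k-1)}\le P^{\eps-\vartheta\gamma},
\]
since $\gamma/(k-1)-\vartheta\gamma\ge1/(2k^{3})\ge k/L$.

In the other ranges we show that
\begin{equation}\label{eqnLtwo}
\|f*\nu\|_{2}^{2}\le N^{o(1)}\delta(P^{-1}+\delta^{\vartheta}).
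\end{equation}
The lemma then follows on taking $f''$ to be the restriction of $f*\nu$ to the set where it exceeds $P^{\eps}(P^{-1}+\delta^{\vartheta})$.

If $\gamma\ge k-1$, then $|Z|\le P$, and the divisor bound gives
\[
\|f*\nu\|_{2}^{2}\le N^{o(1)}\delta(P^{-1}+|Z|P^{-2}).
\]
If $\gamma\le1/k$, majorise the law of $X$ by $N^{o(1)}$ times the uniform measure on the positive integers up to $P^{1+o(1)}$. Then \eqref{eqnWeyl}, Lemma \ref{lemPrune} and Parseval's identity give
\[
\|f*\nu\|_{2}^{2}\le N^{o(1)}\Bigl(P^{-2/k^{2}}\delta+\max_{1\le H\le P^{1/k}}H^{-2/k}\min\{\delta,H\delta^{2}\}\Bigr)\le N^{o(1)}\delta^{1+2/k}.
\]
As $\vartheta\le2/k$, this proves \eqref{eqnLtwo}.
\end{proof}

\section{Ample matrices}\label{secAmple}

Let $\vA$ be an integer matrix with $g$ rows. Write $G_{\vA}$ for the density on $\F^{g}$ of $\vA\vy$, where the coordinates of $\vy$ are independent. Unless stated otherwise, their laws are arbitrary model measures.

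\subsection{Deletion and contraction}

Let $\Psi(\vA)$ be the infimum of those $\psi\ge0$ for which there exists $\zeta>0$ with the following property. For all large $N$ and all choices of model measures, $G_{\vA}$ has a splitting $G'+G''$ with $\|G'\|_{\infty}\le P^{\psi}$ and $\|G''\|_{1}\le P^{-\zeta}$. Trivially $\Psi(\vA)\le kg$. For $g\ge1$, define the \emph{deficit}
\[
\partial(\vA)=(k-1)g+\max_{1\le d\le g}\bigl(d-\rmq(d;\vA)\bigr).
\]
If $\vc$ is a non-zero column, then \eqref{eqnMinor}, with $g\ge2$ in the second inequality, gives
\begin{equation}\label{eqnDeficit}
\partial(\vA-\vc)\le\partial(\vA)+1,\qquad\partial(\vA/\vc)\le\partial(\vA)-(k-1).
\end{equation}

Two observations drive the induction. First, $G_{\vA}$ is obtained from $G_{\vA-\vc}$ by convolving with a model measure along each line parallel to $\vc$. Second, the averages of $G_{\vA-\vc}$ over these lines are the values of $G_{\vA/\vc}$. Given splittings $G_{\vA-\vc}=G_{1}'+G_{1}''$ and $G_{\vA/\vc}=G_{2}'+G_{2}''$, put
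\begin{equation}\label{eqnTrim}
f=G_{1}'G_{2}'/G_{\vA/\vc},
\end{equation}
where $0/0=0$ and functions of lines are viewed as functions on $\F^{g}$. Then $f\le G_{1}'$, the line averages of $f$ are at most $G_{2}'$, and $\|G_{\vA-\vc}-f\|_{1}\le\|G_{1}''\|_{1}+\|G_{2}''\|_{1}$.

\begin{lemma}\label{lemWave}
Put $\lambda=1/(2k^{2})$ and $\phi(u)=\lambda^{-1}\log(1+e^{\lambda u})$. Then $\Psi(\vA)\le\phi(\partial(\vA))$.
\end{lemma}
\begin{proof}
We induct on the number of non-zero columns. If there are none, then $\partial(\vA)=kg$, and we use $\phi(u)\ge u$.

Otherwise choose a non-zero column $\vc$, and splittings as above with $\|G_{i}'\|_{\infty}\le P^{\psi_{i}}$. Apply Lemma \ref{lemFlat} to $P^{-\psi_{1}}f$ on each line parallel to $\vc$, where its average is at most $P^{\psi_{2}-\psi_{1}}$. This shows that
\[
\Psi(\vA)\le\max\bigl\{0,\ \Psi(\vA-\vc)-1,\ (1-\vartheta)\Psi(\vA-\vc)+\vartheta\Psi(\vA/\vc)\bigr\},
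\]
where $\Psi(\vA/\vc)=0$ if $g=1$.

Write $u=\partial(\vA)$. The function $\phi$ is positive, increasing and $1$-Lipschitz. So \eqref{eqnDeficit} and the induction hypothesis bound the first two terms by $\phi(u)$. By concavity of the logarithm, the third is at most
\[
\lambda^{-1}\log\Bigl(1+e^{\lambda u}\bigl((1-\vartheta)e^{\lambda}+\vartheta e^{-(k-1)\lambda}\bigr)\Bigr).
\]
Since $e^{x}\le1+x+x^{2}$ for $|x|\le1$, the coefficient of $e^{\lambda u}$ is at most $1-\lambda/(2k-1)+k\lambda^{2}\le1$.
\end{proof}

Call $\vA$ \emph{flat} if, for some $\zeta>0$ and all choices of model measures, $G_{\vA}$ has a splitting with $\|G'\|_{2}\le N^{o(1)}$ and $\|G''\|_{1}\ll P^{-\zeta}$.

\begin{lemma}\label{lemTwo}
A matrix obtained by deleting two columns from an ample matrix is flat.
\end{lemma}
\begin{proof}
Call the matrix $\vA$. In case (a) we have $\partial(\vA)\le3-C_{k}$. We show by induction on $g$ that this inequality implies flatness. It guarantees a non-zero column $\vc$. The matrix $\vA/\vc$ is flat, trivially if $g=1$ and by \eqref{eqnDeficit} otherwise. Lemma \ref{lemWave} and \eqref{eqnCk} give
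\[
\Psi(\vA-\vc)\le\lambda^{-1}e^{\lambda(4-C_{k})}<\tau.
\]
So in \eqref{eqnTrim} we can arrange that $\|f\|_{\infty}\le P^{\tau}$ and $\|G_{2}'\|_{2}\le N^{o(1)}$. Now apply \eqref{eqnFullGain} to $f$ on each line, and average over the lines.

In case (b), the columns of $\vA$ contain $t$ disjoint bases. By \eqref{eqnSmooth} and our choice of $L$, every model measure has $\sum_{\xi}|\hat\nu(\xi)|^{2t}\le N^{o(1)}$. Parseval's identity and H\"older's inequality, with a change of variables for each basis, give $\|G_{\vA}\|_{2}\le N^{o(1)}$.
\end{proof}

\subsection{Positive density}

We next remove the factor $N^{o(1)}$. Say that a non-negative function is \emph{spread} if it has a splitting with $\|G'\|_{2}\ll1$ and $\|G''\|_{1}=o(1)$. Averages of translates of a spread function are spread.

We use the following observation twice. Let $G$ be the convolution of complex measures $\mu_{1},\ldots,\mu_{m}$ on $\F$, with $\|\mu_{j}\|_{1}\le1$, placed along vectors $\vc_{1},\ldots,\vc_{m}\in\F^{g}$. Suppose that, whenever one factor is omitted, the convolution of the others can be written as $G'+G''$ with $\|G'\|_{2}\le A_{2}$ and $\|G''\|_{1}\le A_{1}$. Suppose also that $|\hat\mu_{j}|\le\delta$ outside a set $\Gamma_{j}$ of size at most $R$. Let $\Pi_{j}$ be the projection onto the frequencies $\vxi$ with $\vc_{j}\cdot\vxi\in\Gamma_{j}$, and put $G^{\sharp}=\Pi_{1}\cdots\Pi_{m}G$. Then
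\begin{equation}\label{eqnProject}
\|G-G^{\sharp}\|_{1}\le m\delta A_{2}+m(1+R)^{m}A_{1}.
\end{equation}
Indeed, $G-G^{\sharp}=\sum_{j}\Pi_{1}\cdots\Pi_{j-1}(1-\Pi_{j})G$, and each $\Pi_{j}$ has norm at most $1$ on $L^{2}$ and at most $R$ on $L^{1}$.

\begin{theorem}\label{thmSpread}
Let $\vA$ be ample, or be obtained by deleting one column from an ample matrix. If the coordinates of $\vy$ have $K$-regular laws at scale $N$, then $G_{\vA}$ is spread.
\end{theorem}
\begin{proof}
It is enough to treat the second case, with model measures. Let $\vA$ have columns $\vc_{1},\ldots,\vc_{m}$. By Lemma \ref{lemTwo}, we can use \eqref{eqnProject} with $A_{2}=N^{o(1)}$ and $A_{1}\ll P^{-\zeta}$. Let each $\Gamma_{j}$ consist of the frequencies of height at most $Q=P^{\min\{\tau,\zeta/(4m)\}}$. Then $R\ll Q^{2}$ and $\delta\ll Q^{-1/3}$, so $\|G_{\vA}-G^{\sharp}\|_{1}=o(1)$. It remains to bound
\[
\|G^{\sharp}\|_{2}^{2}\ll\sum_{\vxi\in\F^{g}}\prod_{j=1}^{m}h_{N}(\vc_{j}\cdot\vxi)^{-1+2\eps},
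\]
for then we may take $G'=\min\{G_{\vA},|G^{\sharp}|\}$.

Consider the $\vxi$ with $H_{j}\le h_{N}(\vc_{j}\cdot\vxi)<2H_{j}$ for all $j$, where the $H_{j}$ are powers of two. Relabel so that $H_{1}\ge\cdots\ge H_{m}$. In both cases (a) and (b) we have $\rmq(d;\vA)\ge2d+1$ for all $d$. Hence the columns with $j>2d$ have rank at least $g-d+1$, and there is a basis $\vc_{j_{1}},\ldots,\vc_{j_{g}}$ with $j_{d}>2d$. The number of such $\vxi$ is therefore $O(\prod_{d}H_{2d+1}^{2})=O(H_{2}\cdots H_{m})$. They contribute $O(H_{1}^{-1+2m\eps})$. With $\eps=1/(4m)$, the sum over the $H_{j}$ converges.
\end{proof}

A \emph{polynomial of weight $C$} is a linear combination of characters whose coefficients have absolute values summing to at most $C$.

\begin{corollary}\label{corStable}
Let $\vA$ be ample, and let $\mu_{j}$ be $K$-regular at scale $N$. Let $\tilde G$ be the density of the image under $\vA$ of $\chi\cdot\bigotimes_{j}\mu_{j}$, where $\chi$ is a character. Uniformly in $\chi$, the following hold.
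\begin{enumerate}[\upshape(i)]
\item For large $N$, the function $\tilde G$ is within $\eps$ in $L^{1}$ of a polynomial of weight $O_{\eps}(1)$.
\item Replacing the $\mu_{j}$ by $K$-regular $\mu_{j}^{*}$ with $\|\hat\mu_{j}-\hat\mu_{j}^{*}\|_{\infty}\le\delta$ changes $\tilde G$ by $O(\delta)+o(1)$ in $L^{1}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The character only translates each $\hat\mu_{j}$. If one factor is omitted from the convolution $\tilde G$, then Theorem \ref{thmSpread} majorises the rest by a spread function. So (ii) follows from Parseval's identity, on replacing one factor at a time.

Part (i) follows from \eqref{eqnProject} once we know that $\Gamma=\{\xi:|\hat\mu_{j}(\xi)|\ge\delta\}$ has size $O_{\delta}(1)$. If $\nu$ is a model measure with $\mu_{j}\ll\nu$, then the Cauchy--Schwarz inequality gives
\[
\delta^{2}|\Gamma|^{2}\ll\sum_{\xi,\xi'\in\Gamma}|\hat\nu(\xi-\xi')|.
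\]
For each $\delta'>0$ and large $N$, Lemma \ref{lemDecay}(i) bounds the right side by $\delta'|\Gamma|^{2}+O_{\delta'}(|\Gamma|)$. Take $\delta'$ to be a small multiple of $\delta^{2}$.
\end{proof}

\subsection{Fourier control}\label{subsecControl}

For the rest of the paper, $\vM$ satisfies (II). By discarding zero columns from the blocks, we may assume that each variable of a block occurs in its batch. We no longer require $N$ to be prime.

Let $\vmu=(\mu_{1},\ldots,\mu_{s})$ be a tuple of probability measures on $\Z$, and put $\mu^{B}=\bigotimes_{j\in B}\mu_{j}$.

\begin{definition}[Solution measure]
A \emph{solution measure} for $\vmu$ at scale $N$ is a non-negative measure $\sigma$ on $\Z^{s}\cap\ker\vM$ such that $\sigma\le N^{n}\mu^{[s]}$, and whose marginal on each block $B$ is at most $\mu^{B}$. Let $\Lambda_{N}(\vmu)$ be the supremum of the masses of such measures.
\end{definition}

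The solution measures form a convex set. If $\mu_{j}\le C\mu_{j}^{*}$ for all $j$, then $\Lambda_{N}(\vmu)\le C^{s}\Lambda_{N}(\vmu^{*})$. Changing $N$ by a factor $C$ changes $\Lambda_{N}$ by a factor of at most $C^{n}$. Moreover, $\Lambda_{N}$ does not decrease under a map $\vy\mapsto a\vy+\vv$ with $a\in\N$ and $\vv\in\Z^{s}\cap\ker\vM$.

\begin{theorem}[Fourier control]\label{thmControl}
Given $K,c>0$, there exist $c^{*},\delta>0$ such that the following holds for large $N$. Let $\vmu,\vmu^{*}$ be tuples of $K$-regular measures at scale $N$, with $\|\hat\mu_{j}-\hat\mu_{j}^{*}\|_{\infty}\le\delta$ for all $j$. If $\Lambda_{N}(\vmu)\ge c$, then $\Lambda_{N}(\vmu^{*})\ge c^{*}$.
\end{theorem}
\begin{proof}
Increasing $N$ and $K$ by bounded factors, we may assume that $N$ is prime and that the supports embed in $\F$. We may also assume that any solution modulo $N$ within the supports is an integer solution.

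For a block $B$ of $\vM_{i}$, let $\vA_{B}$ be the corresponding ample matrix, and let $R_{B}$ be the density of $\vA_{B}\vy_{B}$ under $\mu^{B}$. If $\vM_{i}$ has $n_{i}$ rows and blocks $B,B'$, define a function on $\F^{s}$ by
\[
\omega_{i}(\vy)=\frac{N^{n_{i}}1_{\vM_{i}\vy=\mathbf{0}}}{\max\{1,R_{B}(\vA_{B}\vy_{B})\}\max\{1,R_{B'}(\vA_{B'}\vy_{B'})\}}.
\]
It depends only on the set $E_{i}$ of variables occurring in $\vM_{i}$. Its integral over either block, with the other variables fixed, is at most $1$. Consequently:
\begin{equation}\label{eqnMarginal}
\text{if }i\notin I\subseteq[r],\text{ then }\mu^{[s]}\prod_{l\in I}\omega_{l}\text{ has marginal at most }\mu^{E_{i}}\text{ on }E_{i}.
\end{equation}
To see this, take the list in (II) that starts with $\vM_{i}$, and integrate out the new blocks of the batches in $I$ in reverse order.

Number the batches according to one of the lists in (II). Put $\pi_{i}=\omega_{1}\cdots\omega_{i}\,\mu^{[s]}$, and define $\pi_{i}^{*}$ in the same way from $\vmu^{*}$. By \eqref{eqnMarginal}, the marginal of $\pi_{r}$ on $E_{i}$ is at most $\omega_{i}\mu^{E_{i}}$. Integrating out either block bounds the marginal on the other. So $\pi_{r}$ is a solution measure for $\vmu$, and likewise $\pi_{r}^{*}$ is one for $\vmu^{*}$.

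We first show that $\pi_{r}$ has substantial mass. Let $\sigma$ be a solution measure for $\vmu$ of mass at least $c/2$. Since $R_{B}$ is spread,
\[
\sigma\{\vy:R_{B}(\vA_{B}\vy_{B})>C\}\le\|R_{B}1_{R_{B}>C}\|_{1}\ll C^{-1/2}+o(1).
\]
Choose $C=C(K,c)$ so that these sets have total $\sigma$-measure at most $c/4$. Outside them we have $\pi_{r}\ge C^{-2r}\sigma$. Thus $\pi_{r}$ has mass at least $C^{-2r}c/4$.

It now suffices to show that $\|\hat\pi_{i}-\hat\pi_{i}^{*}\|_{\infty}$ can be made arbitrarily small by taking $\delta$ small and $N$ large. We induct on $i$, the case $i=0$ being clear. Let $B$ be a block of $\vM_{i}$ whose variables occur in no earlier batch, and let $B'$ be its other block. Integrating out $\vy_{B}$ gives
\begin{equation}\label{eqnForward}
\hat\pi_{i}(\vxi)=\int\chi(\vy)\,\Phi\bigl(\tilde R(\vu),R_{B}(\vu),R_{B'}(\vu')\bigr)\,d\pi_{i-1}(\vy).
\end{equation}
Here $\vu=\vA_{B}\vy_{B}-\vM_{i}\vy$ and $\vu'=\vA_{B'}\vy_{B'}$, neither of which depends on $\vy_{B}$. The character $\chi$ comes from the coordinates of $\vxi$ outside $B$, and $\tilde R$ is the twisted density of Corollary \ref{corStable} given by those inside $B$. Finally,
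\[
\Phi(a,b,b')=\frac{a}{\max\{1,|a|,|b|\}\max\{1,|b'|\}},
\]
which is bounded and Lipschitz on $\mathbb{C}^{3}$. We have used that $|\tilde R|\le R_{B}$.

Under $\mu^{E_{i}}$, the density of $\vu'$ is $R_{B'}$, and that of $-\vu$ is an average of translates of $R_{B'}$. By \eqref{eqnMarginal}, both $\vu$ and $\vu'$ therefore have spread densities under $\pi_{i-1}$. For spread $G$, the Cauchy--Schwarz inequality gives $\E[G\min\{1,|f|\}]\ll\|f\|_{1}^{1/2}+o(1)$.

By Corollary \ref{corStable}(i), we may thus replace $\tilde R,R_{B},R_{B'}$ in \eqref{eqnForward} by polynomials of weight $O_{\eps}(1)$, with error at most $\eps$. If $\delta$ is small in terms of $\eps$, then part (ii) shows that the same polynomials serve in the formula for $\hat\pi_{i}^{*}(\vxi)$, with error at most $2\eps$. By the Weierstrass approximation theorem, the common integrand is uniformly within $\eps$ of a polynomial in $\vy$ of weight $O_{\eps}(1)$. Hence
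\[
\|\hat\pi_{i}-\hat\pi_{i}^{*}\|_{\infty}\le5\eps+O_{\eps}\bigl(\|\hat\pi_{i-1}-\hat\pi_{i-1}^{*}\|_{\infty}\bigr),
\]
which closes the induction.
\end{proof}

\section{Induction on colours}\label{secCol}

A set $S\subseteq\N$ is \emph{multiplicatively $[D]$-syndetic} if it meets $\{x,2x,\ldots,Dx\}$ for every $x\in\N$. We find solutions in such sets by treating the parts $J_{l},\ldots,J_{1}$ in turn.

\begin{theorem}\label{thmSyndetic}
Let $\vM$ satisfy {\upshape(II)} and the columns condition, with partition $J_{1},\ldots,J_{l}$. Let $0\le i\le l$ and $D\in\N$. There exist $K,c,N_{0}>0$ such that the following holds. If $S$ is multiplicatively $[D]$-syndetic and $N\ge N_{0}$, then there is a tuple $\vmu$ of measures on $\Z\cap[-N,N]$, all $K$-regular at scale $N$, such that:
\begin{itemize}
\item $\Lambda_{N}(\vmu)\ge c$;
\item $\mu_{j}$ is uniform for $j\in J_{1}\cup\cdots\cup J_{i}$;
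\item the other $\mu_{j}$ have pairwise disjoint supports, contained in $\{x^{k}:x\in S\}$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmMain} given Theorem \ref{thmSyndetic}]
Only sufficiency needs proof. The case $i=0$ gives a non-trivial solution of \eqref{eqnSys} in every multiplicatively syndetic set, and in particular in $\N$.

We induct on the number of colours. By compactness, there is a $D$ such that every colouring of $[D]$ with one colour fewer has a monochromatic non-trivial solution. If the first colour class is multiplicatively $[D]$-syndetic, we are done. Otherwise it misses some set $\{x,2x,\ldots,Dx\}$. By homogeneity, that set contains a monochromatic non-trivial solution.
\end{proof}

\section{Arithmetic regularity}\label{secReg}

It remains to prove Theorems \ref{thmSyndetic} and \ref{thmDens}. Given $N$ and $\vtheta\in\T^{m}$, define the \emph{Bohr set}
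\[
\rB(\rho)=\{b\in\Z:|b|\le\rho N,\ \|b\vtheta\|\le\rho\}.
\]
By the pigeonhole principle, $|\rB(\rho)|\gg_{m,\rho}N$.

\subsection{The $W$-trick}

We first replace a dense set of prime products by a bounded, almost periodic function.

\begin{lemma}[Regularised dense model]\label{lemModel}
For each $D$ there exists $\kappa\in(0,1)$ such that, for every function $\delta:\N\to(0,1)$, there exist $m_{0}$ and $w$ with the following property. Let $X$ be a prime product with parameter $w$ and sufficiently large length $N$. Let $A\subseteq\N$ satisfy $\Prob(X\in A)\ge1/D$. Then there exist $m\le m_{0}$, a phase $\vtheta\in\T^{m}$, a function $F:\Z\to[0,1]$ supported on $[N]$, and disjoint sets $A_{1},\ldots,A_{s}\subseteq A$, such that:
\begin{enumerate}[\upshape(i)]
\item $\E_{z\in[N]}\prod_{j=1}^{s}F(z+b_{j})\ge\kappa$ for all $b_{1},\ldots,b_{s}\in\rB(\kappa/m)$;
\item $\Prob(X\in A_{j})\ge1/(2sD)$, and the law $\nu_{j}$ of $Y$ given $X\in A_{j}$ satisfies
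\[
\|\hat\nu_{j}-\hat F/\hat F(0)\|_{\infty}\le\delta(m).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\nu,\upsilon$ from Lemma \ref{lemDecay}, with $\upsilon\le C/N$ and $C=C(k)\ge1$. Let $f$ be the restriction of $N\nu/C$ to the values of $Y$ with $X\in A$. Then $\hat f(0)\ge\beta N$, where $\beta=1/(CD)$. Put $\kappa=(\beta/2)^{s}/(6s)$.

The function $f$ is majorised by $1_{[N]}+N(\nu-\upsilon)/C$, whose Fourier transform is uniformly within $O(Nw^{-1/3})$ of $\hat1_{[N]}$. The dense model theorem \cite[Theorem 5.1]{prendiville} therefore provides $F_{0}:[N]\to[0,1]$ with $\|\hat f-\hat F_{0}\|_{\infty}\ll N(\log w)^{-3/2}$.

Next apply Green's arithmetic regularity lemma \cite{greenARL}, in the form \cite[Lemma 6.1]{chapman}, with an increasing function $\mathcal{F}$. It gives $m\le m_{0}(\kappa,\mathcal{F})$ and a function $F=F_{\mathrm{str}}+F_{\mathrm{sml}}:[N]\to[0,1]$ with
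\[
\|\hat F_{0}-\hat F\|_{\infty}\le N/\mathcal{F}(m),\qquad\sum_{z}F_{\mathrm{sml}}(z)^{2}\le\kappa^{2}N.
\]
Moreover, on $[N]$ the function $F_{\mathrm{str}}(z)$ is a $[0,1]$-valued $m$-Lipschitz function of $z\vtheta$, for some $\vtheta\in\T^{m}$. Choosing $\mathcal{F}$ large and then $w$ large, we obtain $\|\hat f-\hat F\|_{\infty}\le\beta\delta(m)N/10$. Thus $\hat F(0)\ge\beta N/2$, and $\hat f/\hat f(0)$ is within $\delta(m)/2$ of $\hat F/\hat F(0)$.

For $b\in\rB(\kappa/m)$ we have $\sum_{z}|F(z+b)-F(z)|\le5\kappa N$. By H\"older's inequality, the average in (i) is at least $(\beta/2)^{s}-5s\kappa=\kappa$.

For (ii), assign each element of $A$ independently and uniformly to one of $s$ classes. The atoms of $\nu$ are at most $P^{-1/2}$. Hoeffding's inequality, applied at each of the frequencies $a/N^{2}$, shows that with high probability $\Prob(X\in A_{j})=\Prob(X\in A)/s+o(1)$ and $\|\hat\nu_{j}-\hat f/\hat f(0)\|_{\infty}=o(1)$.
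\end{proof}

\subsection{Bohr sets}

\begin{proof}[Proof of Theorem \ref{thmSyndetic}]
We use downward induction on $i$.

Suppose that $i=l$. The rational kernel of $\vM$ projects onto $\Q^{B}$ for every block $B$. Indeed, given $\vy_{B}$, we solve its batch using the other block, and then solve the remaining batches in the order provided by (II). It follows that a fixed multiple of the uniform probability measure on $\Z^{s}\cap[-N,N]^{s}\cap\ker\vM$ is a solution measure.

Now assume the result for some $i\ge1$ and all $D$. We prove it for $i-1$. Write $J=J_{i}$ and $U=J_{1}\cup\cdots\cup J_{i}$. Let $\mathcal{V}$ be the space of rational vectors in $\ker\vM$ supported on $U$, with a basis $\vv_{1},\ldots,\vv_{d}$ of integer vectors. The columns condition provides $\vv\in\mathcal{V}$ with $v_{j}=1$ for all $j\in J$. Choose a linear map $\ell:\Q^{s}\to\Q^{s}$, depending only on the coordinates outside $U$, such that $\vy-\ell(\vy)\in\mathcal{V}$ for all $\vy\in\ker\vM$. Let $\Delta$ be a common denominator for $\vv$ and the coefficients of $\ell$.

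\smallskip
\emph{Step 1: the variables in $J$.} Take $\kappa,m_{0},w$ from Lemma \ref{lemModel}, for a function $\delta$ to be chosen in Step 4. Let $X$ be a prime product with parameter $w$ and large length $N$. Since $S$ meets $\{\Delta X,\ldots,D\Delta X\}$, there is some $b\in\{\Delta,\ldots,D\Delta\}$ with
\begin{equation}\label{eqnDilate}
\Prob(bX\in S)\ge1/D.
\end{equation}
Apply the lemma to $A=\{x:bx\in S\}$, obtaining $m,\vtheta,F,A_{j},\nu_{j}$. In Steps 2 and 3, constants may depend on $D$ and $m$, but not on $\delta$, $w$ or $\vtheta$.

\smallskip
\emph{Step 2: the variables outside $U$.} Put $\rho=\kappa/(Cm)$, where $C$ is large in terms of $\vM$. With $V$ as in \S\ref{secPrimes}, let
\[
S'=\{x\in\Delta\N:bVx\in S,\ \|(x^{k}/\Delta)\vtheta\|\le\rho\}.
\]
This set is multiplicatively $[D']$-syndetic for some $D'\ll1$. Indeed, let $x\in\N$. Weyl's recurrence theorem and the compactness of $\T^{m}$ give a positive integer $u\ll1$ with $\|u^{k}\Delta^{k-1}x^{k}\vtheta\|<\rho D^{-k}$. There is then some $u'\le D$ with $u'bV\Delta ux\in S$, and so $u'\Delta ux\in S'$.

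Apply the induction hypothesis to $S'$ at scale $\lfloor\rho N\rfloor$. We obtain a tuple $\vmu'$, which is $O(1)$-regular at scale $N$, and a solution measure $\sigma$ for it of mass $\gg1$. On the support of $\sigma$ we have $y_{j}/\Delta\in\rB(\rho)$ for all $j\notin U$.

\smallskip
\emph{Step 3: solutions in the dense model.} Sample $\vy$ from $\sigma$. Independently, choose $z\in[N]$ and $b_{1},\ldots,b_{d}\in\rB(\rho)$ uniformly. Let $\sigma_{1}$ be the resulting distribution of
\[
\vy^{*}=\Delta\bigl(\ell(\vy)+z\vv+b_{1}\vv_{1}+\cdots+b_{d}\vv_{d}\bigr)\in\Z^{s}\cap\ker\vM,
\]
with the same total mass as $\sigma$.

The vector $\vy^{*}-\Delta\vy$ is one of the $O(N^{d})$ integer points of $\mathcal{V}$ of size $O(N)$. Given $\vy$, it takes each value with probability $O(N^{-d})$. So $\sigma_{1}$ is at most $O(1)$ times the average of the translates, by these points, of the dilate of $\sigma$ by $\Delta$. Let $\mu_{j}''$ be the dilate of $\mu_{j}'$ by $\Delta$ for $j\notin U$. For $j\in U$, let it be uniform on $\Z\cap[-C'N,C'N]$, where $C'$ is a large constant. Since $\mu_{j}'$ is uniform for $j\in U$, a fixed positive multiple of each translate is a solution measure for $\vmu''$. By convexity, the same is true of $\sigma_{1}$.

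For $j\in J$, our choice of $\rho$ gives $y_{j}^{*}/\Delta\in z+\rB(\kappa/m)$. Averaging over $z$ and using Lemma \ref{lemModel}(i), we see that
\[
\sigma_{2}(\vy^{*})=\sigma_{1}(\vy^{*})\prod_{j\in J}F(y_{j}^{*}/\Delta)
\]
has mass $\gg1$. Form $\vmu$ from $\vmu''$ by replacing each $\mu_{j}''$ with $j\in J$ by the dilate of $F/\hat F(0)$ by $\Delta$. As $F\le1$, a fixed positive multiple of $\sigma_{2}$ is a solution measure for $\vmu$. Thus $\Lambda_{N}(\vmu)\ge c_{1}(D,m)>0$.

\smallskip
\emph{Step 4: transference.} Form $\vmu^{*}$ from $\vmu$ by replacing each $\mu_{j}$ with $j\in J$ by the dilate of $\nu_{j}$ by $\Delta$. Both tuples are $K_{1}(D,m)$-regular at scale $N$. We now define $\delta(m)$ to be the number supplied by Theorem \ref{thmControl} for $K_{1}(D,m)$ and $c_{1}(D,m)$. This is legitimate, since neither quantity depends on $\delta$ or $w$. Then $m_{0}$ and $w$ depend only on $D$, and Lemma \ref{lemModel}(ii) yields $\Lambda_{N}(\vmu^{*})\gg_{D}1$.

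Finally, apply the map $\vy\mapsto(b^{k}V^{k}/\Delta)\vy+b^{k}\vv$, which is integral because $\Delta\mid b$. For $j\in J$, the $j$th measure is now supported on numbers
\[
b^{k}(kWY+1)=(bX)^{k}\qquad(X\in A_{j}).
\]
For $j\notin U$, it is supported on numbers $(bVx)^{k}$ with $x\in S'$. These are all $k$th powers of elements of $S$. The supports are pairwise disjoint, by the induction hypothesis, the disjointness of the $A_{j}$, and the fact that $(X,V)=1$.

All the measures are $O_{D}(1)$-regular and supported in $[-C_{2}N,C_{2}N]$, for some $C_{2}=C_{2}(D)$. Given a large target scale $N^{*}$, we run this construction with $N=\lfloor N^{*}/C_{2}\rfloor$. For $j\in U\setminus J$, the $j$th measure is then at most $O_{D}(1)$ times the uniform measure on $\Z\cap[-N^{*},N^{*}]$, and may be replaced by it. This completes the induction.
\end{proof}

\subsection{Dense sets}

\begin{proof}[Proof of Theorem \ref{thmDens}]
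If the columns do not sum to zero, then the integers congruent to $1$ modulo a large prime contain no solution.

Conversely, suppose that they sum to zero, and let $S$ have upper density $\delta_{0}>0$. We follow the preceding proof with $l=1$ and $\Delta=1$. No variables lie outside $U$, so syndeticity is needed only for \eqref{eqnDilate}. The size of $b$ is irrelevant to the existence of a non-trivial solution. It therefore suffices to find, for each $w$, prime products of arbitrarily large length for which some $b\in\N$ satisfies $\Prob(bX\in S)\ge2^{-L-1}\delta_{0}$.

For each large integer $j$, put $Z_{j}=\exp(e^{j})$. Choose $L$ disjoint subintervals of $(Z_{j},Z_{j}^{1+1/(2\log j)}]$, each a union of dyadic intervals, in each of which the reciprocals of the primes $p\equiv1\pmod W$ have sum $\asymp_{w}1/\log j$. Let $\varphi_{j}(x)$ count the $L$-tuples of such primes, one from each subinterval, whose product divides $x$.

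Choose $x$ uniformly from $[Z]$. As $Z\to\infty$, any finitely many of the $\varphi_{j}(x)$ become independent. Their means tend to numbers $a_{j}\gg_{w}(\log j)^{-L}$, and their limiting second moments are at most $2^{L}a_{j}$. Since $\sum_{j}a_{j}$ diverges, there is a finite sum $\varphi$ of the $\varphi_{j}$, with all $j$ as large as we please, whose limiting mean is $a$ and whose limiting standard deviation is at most $\delta_{0}a/4$. By the Cauchy--Schwarz inequality, there exists $Z$ with
\[
\sum_{x\in S\cap[Z]}\varphi(x)\ge\delta_{0}aZ/2.
\]
Group the tuples of primes into dyadic boxes $\prod_{i}(T_{i},2T_{i}]$. The left side counts pairs $(b,(p_{i}))$ with $bp_{1}\cdots p_{L}\in S\cap[Z]$, all of which satisfy $b\le Z/(T_{1}\cdots T_{L})$. At most $2^{L}aZ$ pairs satisfy this last inequality. Hence, for some box and some $b$, a proportion at least $2^{-L-1}\delta_{0}$ of the tuples in the box have $bp_{1}\cdots p_{L}\in S$. This box defines the required prime product.
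\end{proof}

\end{document}
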